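\documentclass[]{spie}
\usepackage{amsmath,amssymb}
\newcommand{\boxit}[1]{\begin{center}\framebox{\parbox[t]{0.92\hsize}{#1}}\end{center}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Calibration-free data analysis of Einstein-Podolsky-Rosen-Bohm laboratory experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive necessary and sufficient conditions for the coincidence counts of an Einstein-Podolsky-Rosen-Bohm (EPRB) experiment to agree with quantum theory when the detection efficiencies are unknown functions of both the local setting and the outcome. The conditions yield a finite-sample test that tolerates memory effects and has the optimal error exponent, and an identity for time-tag data that needs no coincidence window. They also settle an existence and uniqueness question left open by Bigelow. A data set that fails the earlier test of De Raedt, Jin and Michielsen is shown to fit a two-qubit state. A data set that passed that test is rejected for all efficiencies, provided the source was steady. A third is rejected with $p<10^{-48}$, provided the settings were chosen independently.
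\end{abstract}

\section{Introduction}

In many EPRB experiments with photons, the single-particle averages computed from the coincidences at one station vary with the setting of the other station. De Raedt, Jin and Michielsen~\cite{DJM} made this the basis of a state-independent test of quantum theory. They found that the data of Weihs {\sl et al.}~\cite{WEIH} fail the test and that the data of Ag\"uero {\sl et al.}~\cite{AGUE} narrowly pass. They also found that efficiencies of the form $\kappa(a)\eta(x)$, for setting $a$ and outcome $x$, do not remove the failure.

A general efficiency $\eta(a,x)$ is as local as $\kappa(a)\eta(x)$, and it has proved hard to eliminate. Adenier and Khrennikov~\cite{ADEN} estimate it from the single counts, which presupposes unbiased outcomes. Bigelow~\cite{BIGE} found efficiencies that remove the anomaly from 31 runs of Weihs {\sl et al.}, and left open when they exist and whether they are unique. His procedure solves four equations for four unknowns, so no equation remains to be tested. So{\l}tan {\sl et al.}~\cite{SOLT} allow setting-dependent efficiencies but, except when testing a specific quantum model, set $\eta(a,x)$ aside as having too many parameters. The tests of Liang and Zhang~\cite{LIAN} and of Smania {\sl et al.}~\cite{SMAN} address the uncorrected probabilities, and the latter authors balance their detectors in hardware. Maquedano {\sl et al.}~\cite{MAQU} accept the apparent signalling and enlarge the class of local models.

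Here we eliminate $\eta(a,x)$ exactly, without using single counts or a model of the state. We identify the constraint that survives and apply it to three experiments. All numbers below follow by hand from published tables. No raw data or simulations were used.

Several of our tools are known from other settings. Determinants of probability matrices serve as witnesses of dimension~\cite{BOWL,BATL} and of correlated errors~\cite{JACK}. The scale invariance of an entry times its cofactor, up to a common factor, underlies Bristol's relative gain array~\cite{BRIS}. Our finite-sample test combines the martingale approach to Bell tests~\cite{ZHAN} with Cover's mixture bound~\cite{COVE} and the duality of empirical likelihood~\cite{OWEN}.

\section{Hypothesis test}

For outcomes $x,y=\pm1$, quantum theory gives $P(xy|ab)=\Tr\,\rho\,(M_{x|a}\otimes M'_{y|b})$, where the positive operators of each setting sum to the identity. We arrange such probabilities in a {\em table} $P_{kl}$, with rows $k=(a,x)$ and columns $l=(b,y)$. We call $k$ and $l$ channels. Each pair of settings defines a $2\times2$ block.

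A table is {\em non-signalling} if its marginals $P(x|a)$ and $P(y|b)$ are independent of the remote setting. It then has the form
\begin{equation}
P(xy|ab)=P(x|a)P(y|b)+xyK_{ab}/4,\qquad \mathrm{rank}\,P=1+\mathrm{rank}\,K,
\label{K}
\end{equation}
where $K_{ab}$ is the covariance of $x$ and $y$. The rank formula holds because the vector $P(x|a)$ and the vectors $x\delta_{a,a_0}$, one for each setting $a_0$, are linearly independent, and likewise at station 2. A table is {\em local} if it is a mixture of product tables. Local tables are quantum, and quantum tables are non-signalling.

Let $C_{kl}$ be the coincidence counts and $\mu_{kl}$ their expectation values, assumed positive. The first hypothesis is
\begin{equation}
H:\qquad \mu_{kl}=N(a,b)\,\alpha_k\beta_l\,P_{kl},
\label{H}
\end{equation}
with $P$ quantum and $\alpha_k,\beta_l>0$ unknown. Any non-signalling $P$ that satisfies Eq.~(\ref{H}) is called a {\em calibration} of $\mu$. The number of emitted pairs $N(a,b)$ is constant for runs of equal length with a steady source. It can also be taken constant if the stations draw their settings independently, because the setting probabilities can be absorbed in $\alpha$ and $\beta$.

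The second hypothesis assumes constant $N$ but restricts the losses at station 1 only:
\begin{equation}
H_1:\qquad \mu_{kl}=\alpha_k\,\Tr\,\rho\,(M_{x|a}\otimes F_l),\qquad l=1,\ldots,L.
\end{equation}
The positive operators $F_l$ are arbitrary, so the losses at station 2 may depend on any property of the photon. Hypothesis $H_2$ is the same with the stations exchanged.

\subsection{Role of the detection efficiency}

Let station 1 have two settings. We order its channels as $(a,+),(a,-),(a',+),(a',-)$ and put $s=(1,1,-1,-1)$. Let $\mathcal U$ be the set of vectors $u$ with $s_ku_k>0$ for all $k$.

\boxit{{\bf Result 1.} (i) $H_1$ holds if and only if $u^T\mu=0$ for some $u\in\mathcal U$.

(ii) Let both stations have two settings, let $N$ be constant, and let $A_{kl}$ be the cofactors of $\mu$. A calibration of rank 3 exists if and only if $\det\mu=0$ and the sixteen numbers $s_ks_lA_{kl}$ are all positive or all negative. It is given by
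\begin{equation}
P_{kl}=\mu_{kl}|A_{kl}|\Big/\sum_{(k',l')\ \mathrm{in\ the\ same\ block}}\mu_{k'l'}|A_{k'l'}|,
\label{cof}
\end{equation}
and $H$ then holds if and only if this table is quantum.}

In (i), necessity follows from $\sum_xM_{x|a}=1$ with $u_k=s_k/\alpha_k$. Conversely, if $u^T\mu=0$, then $r_l=\sum_x|u_{(a,x)}|\mu_{(a,x)l}$ is the same for both settings. Let the source send a classical label $l$ to both stations, with probability proportional to $r_l$. Station 1 produces $x$ with probability $|u_k|\mu_{kl}/r_l$ and has $\alpha_k\propto1/|u_k|$. At station 2, $F_l$ is a constant times the projector on label $l$. This reproduces $\mu$.

In (ii), a matrix with positive entries is a multiple of a non-signalling table exactly when $s$ is both a left and a right null vector. If a calibration exists, $u_k=s_k/\alpha_k$ and $v_l=s_l/\beta_l$ are therefore null vectors of $\mu$. For rank 3 this implies $A_{kl}=c\,u_kv_l$ with $c\ne0$, which gives the sign condition and Eq.~(\ref{cof}).

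Conversely, assume the two conditions. Then $\mu$ has rank 3 and $A$ has rank 1, so $|A_{kl}|$ factorizes. The Laplace expansions $\sum_k\mu_{kl}A_{kl}=\sum_l\mu_{kl}A_{kl}=0$ say that $s$ is a left and a right null vector of the matrix $\mu_{kl}|A_{kl}|$. Hence Eq.~(\ref{cof}) is a calibration.

Thus one equation, $\det\mu=0$, survives the unknown efficiencies, and it holds even if only one station obeys the efficiency model. That last assumption cannot be dropped. If the source sends a label $(k,l)$ and each station clicks only when its setting matches the label, any $\mu$ can be produced. This is the familiar data-rejection argument~\cite{PEAR}.

\subsection{Uniqueness of the calibration}

We now allow any number of settings and arbitrary unknown $N(a,b)$. We assume that each setting occurs in at least one block of $\mu$ with nonzero determinant. A setting that does not is an independent coin toss, and deleting it does not affect whether a table is local or quantum.

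\boxit{{\bf Result 2.} All calibrations of $\mu$ have the same rank. If this rank is at least 3, the calibration and the efficiency ratios $\alpha_{(a,+)}/\alpha_{(a,-)}$ and $\beta_{(b,+)}/\beta_{(b,-)}$ are unique. If it is at most 2, all calibrations are local. Hence, whether the calibrated data are local, or quantum, never depends on the calibration chosen.}

Two calibrations are related by $P'_{kl}=\lambda(a,b)f_kg_lP_{kl}$ with positive factors. Summation over $x$ gives
\begin{equation}
\lambda(a,b)\sum_xf_{(a,x)}P(xy|ab)=P'(y|b)/g_{(b,y)}.
\label{uni}
\end{equation}
A further sum over $y$ shows that $\lambda(a,b)\sum_xf_{(a,x)}P(x|a)$ depends on $b$ only. So $\lambda$ factorizes, and we may take $\lambda=1$ and $\sum_xf_{(a,x)}P(x|a)=1$. In particular, the ranks agree.

Write $f_{(a,x)}=1+d_a(x-\bar x_a)$, where $\bar x_a=\sum_xxP(x|a)$. By Eq.~(\ref{K}), the left side of Eq.~(\ref{uni}) equals $P(y|b)+y\,d_aK_{ab}/2$. Hence $d_aK_{ab}$ is independent of $a$. If it is nonzero for some $b$, then no $d_a$ vanishes and $K$ has rank 1.

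For rank $P\ge3$ we therefore have $d_aK_{ab}=0$ for all $a,b$. The determinant of a block of $P$ is $K_{ab}/4$, so no row of $K$ vanishes, and all $d_a=0$. Thus $P'/P$ is independent of $x$ and, by symmetry, of $y$. Normalization gives $P'=P$, and Eq.~(\ref{H}) fixes the efficiency ratios.

It remains to treat rank $K\le1$. If $K=0$, then $P$ is a product table. Otherwise write $K_{ab}=c_ac'_b$ and $p_t(x|a)=P(x|a)+txc_a/2$. The values of $t$ for which $p_t$ is nonnegative form a bounded interval $[t_-,t_+]$. The conditional distribution of $x$, given $b$ and $y$, is $p_t$ with $t=t_{by}=yc'_b/(2P(y|b))$, so $t_{by}$ lies in this interval. With $\theta_+(t)=1-\theta_-(t)=(t-t_-)/(t_+-t_-)$ we obtain
\[
P(xy|ab)=\sum_\pm p_{t_\pm}(x|a)\,\theta_\pm(t_{by})P(y|b).
\]
The weights $\sum_y\theta_\pm(t_{by})P(y|b)=\theta_\pm(0)$ are independent of $b$, so $P$ is local.

\subsection{Role of the count rates}

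The test of Ref.~\citen{DJM} uses the averages $E_1(a,b)$, $E_2(a,b)$ and $E(a,b)$ of $x$, $y$ and $xy$ over the coincidences in a block. Keeping only these averages amounts to leaving $N(a,b)$ free. For two settings per station, let $\mu(t)$ be $\mu$ with the block $(a',b')$ multiplied by $t$.

\boxit{{\bf Result 3.} Let $N(a,b)$ be free.

(i) A calibration of rank 3 exists if and only if $\det\mu(t)$, a polynomial of degree at most two, has a root $t>0$ at which the sign condition of Result 1 holds. The matrices $\mu$ with this property form an open set.

(ii) It exists whenever an odd number of the four correlations is negative and, for some $m$ and all four blocks,
\begin{equation}
|E_1|\le m,\qquad |E_2|\le m,\qquad |E|>2m+m^2.
\label{suff}
\end{equation}
For $0<m<\sqrt5-2$, the threshold $2m+m^2$ cannot be lowered.}

For (i), absorb three of the four numbers $N(a,b)$ in $\alpha$ and $\beta$ and apply Result 1. At the root, the derivative of $\det\mu(t)$ is the sum of $\mu_{kl}A_{kl}(t)$ over the block $(a',b')$. All four terms have the same sign, so the root is simple. The root and the strict sign condition therefore persist under small changes of $\mu$.

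For (ii), relabel the outcomes so that only $E(a',b')$ is negative. Weighting a block by $1+\sigma y$, with $|\sigma|\le1$, changes the average of $x$ to
\[
e_{ab}(\sigma)=\frac{E_1(a,b)+\sigma E(a,b)}{1+\sigma E_2(a,b)}.
\]
Its derivative has the sign of $E-E_1E_2$, which is the sign of $E$. We have $|e_{ab}(0)|\le m$. Since $(|E|-m)/(1+m)>m$, one end value $e_{ab}(\pm1)$ exceeds $m$ and the other is below $-m$. On the square $[-1,1]^2$ define
\[
\Phi=e_{ab}(\sigma)-e_{ab'}(\sigma'),\qquad \Phi'=e_{a'b}(\sigma)-e_{a'b'}(\sigma').
\]
The axes cut the boundary of the square into four arcs. By the bounds just given, $\Phi'>0$ on the arc in the first quadrant and $\Phi'<0$ on the opposite arc. Likewise, $\Phi>0$ on the arc in the fourth quadrant and $\Phi<0$ on the opposite arc. Two continuous functions with opposite signs on the two respective pairs of opposite arcs have a common zero (Poincar\'e--Miranda theorem~\cite{KULP}). The zero is interior because the signs are strict.

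Exchanging the stations gives positive weights on $x$, one pair for each setting, that equalize the averages of $y$. Apply both sets of weights and normalize each block. The weights on $x$ act identically on the two equal marginals of $x$ that belong to a given setting, so these remain equal. The same holds for $y$, and we have a calibration. Weighting preserves the signs of the block determinants, so exactly one entry of $K$ is negative and three are positive. Hence $\det K\ne0$.

For sharpness, put $e=2m+m^2$. Take $(E_1,E_2,E)=(-m,m,e)$ for $(a,b)$ and $(a',b)$, $(m,0,e)$ for $(a,b')$, and $(m,0,-e)$ for $(a',b')$. All probabilities are positive if $m<\sqrt5-2$. For $|\sigma|<1$, both $e_{ab}(\sigma)$ and $e_{a'b}(\sigma)$ are below $m$, whereas one of $m\pm\sigma'e$ is at least $m$. So $\Phi$ and $\Phi'$ have no common interior zero, and no calibration exists.

Results 2 and 3 answer Bigelow's question. They also show that the averages alone say little. For $|E|=0.7$, with the sign pattern of a Bell test, efficiencies can account for any single-particle averages between $-0.3$ and $0.3$. A sensitive test with two settings per station must use the unnormalized counts.

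\subsection{Role of statistical fluctuations}

Consider a sequence of trials, each producing at most one coincidence. Put $T_l=\sum_kC_{kl}$ and $N_c=\sum_lT_l$. For $u\in\mathcal U$, let $I(u)$ be the bounded interval of all $w$ with $1+u_kw\ge0$ for every $k$. Define
\begin{equation}
\Lambda=\inf_{u\in\mathcal U}\sum_l\max_{w_l\in I(u)}\sum_kC_{kl}\ln(1+u_kw_l),\qquad
p^*=e^{-\Lambda}\prod_l(T_l+1).
\end{equation}

\boxit{{\bf Result 4.} (i) Let $H_1$ hold with the same $\alpha$ in every trial, conditionally on the past. The state and all operators may depend arbitrarily on time and on earlier events. Then the probability that $p^*$ ever falls to $\epsilon$ or below is at most $\epsilon$.

(ii) Let the coincidences be independent, with fixed cell probabilities $q_{kl}>0$. Then, almost surely,
\[
-N_c^{-1}\ln p^*\to D(q)=\inf_p\sum_{kl}q_{kl}\ln(q_{kl}/p_{kl}),
\]
where $p$ runs over the distributions allowed by $H_1$. No $p$-value that is valid under $H_1$ has a larger exponent.}

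For (i), take $u_k=s_k/\alpha_k$ and fix all $w_l\in I(u)$. If $p_{kl}$ are the conditional probabilities for the next trial, that trial multiplies $\prod_{kl}(1+u_kw_l)^{C_{kl}}$ by a factor of mean $1+\sum_lw_l\sum_ku_kp_{kl}=1$. The product is thus a nonnegative martingale starting at 1, and so is its uniform average $\bar M$ over $I(u)^L$.

The $T$th root of a product of $T$ nonnegative affine functions on an interval is concave. It lies above the tent function with the same maximum, so the mean of the product is at least its maximum divided by $T+1$. Applying this to each column gives $\bar M\ge1/p^*$. By Ville's inequality, a nonnegative martingale starting at 1 reaches $1/\epsilon$ with probability at most $\epsilon$.

For (ii), let all counts be positive and put $\hat q=C/N_c$. For given $u$ the maximizing $w_l$ are interior. Stationarity says that $p_{kl}=\hat q_{kl}/(1+u_kw_l)$ satisfies $u^Tp=0$, and hence $\sum p_{kl}=\sum p_{kl}(1+u_kw_l)=1$. For any other distribution with $u^Tp'=0$,
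\[
\sum\hat q_{kl}\ln(p_{kl}/p'_{kl})\ge1-\sum p'_{kl}(1+u_kw_l)=0.
\]
So $p$ minimizes the relative entropy for this $u$, and Result 1(i) gives $\Lambda=N_cD(\hat q)$. Near a positive $q$, the infimum defining $D$ can be restricted to $p$ bounded away from zero, so $D$ is continuous there. The law of large numbers gives the limit. Optimality follows from Raghavachari's theorem~\cite{RAGH}: for independent samples from $q$, the exponent of a $p$-value that is valid under $p$ is almost surely at most $\sum q\ln(q/p)$.

There is a simple lower bound on $\Lambda$. Choose any $|w_l|<1$ and scale $u$ so that $\max|u_k|=1$. By concavity, $\ln(1+u_kw_l)\ge|u_k|\ln(1+s_kw_l)$. Therefore
\begin{equation}
\Lambda\ge\min_kB_k\quad\mbox{whenever all}\quad B_k=\sum_lC_{kl}\ln(1+s_kw_l)\ge0.
\label{hand}
\end{equation}

For moderate deviations, the factor $\prod(T_l+1)$ makes $p^*$ conservative. For independent Poisson counts one can use instead
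\begin{equation}
X^2=\inf_{u\in\mathcal U}\sum_l\frac{(\sum_ku_kC_{kl})^2}{\sum_ku_k^2C_{kl}},\qquad\mbox{or, for $L=4$,}\qquad
Z=\frac{\det C}{\sqrt{\sum_{kl}A_{kl}^2C_{kl}}},
\label{chi}
\end{equation}
with the cofactors now those of $C$. The first is the infimum of $\sum(C-\mu)^2/C$ subject to $u^T\mu=0$. Near a matrix of rank 3 that satisfies $H_1$, this constraint defines a smooth manifold of codimension $L-3$. Hence $X^2$ is asymptotically $\chi^2$ distributed with $L-3$ degrees of freedom~\cite{NEYM}. Since $\partial\det C/\partial C_{kl}=A_{kl}$, the statistic $Z$ is asymptotically standard normal in the same situation. As in Ref.~\citen{DJM}, we reject at five standard deviations, that is, at $p=5.73\times10^{-7}$.

\section{EPRB laboratory experiment I}

\subsection{Data analysis: Results}

Bigelow~\cite{BIGE} lists the counts of the run {\bf longdist35} of Weihs {\sl et al.} for the original window, of half-width 2 ns. In the channel order $(0,+),(0,-),(1,+),(1,-)$, the counts and their cofactors are
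\[
C=\begin{pmatrix}313&1978&418&1577\\1728&352&1684&361\\1636&294&269&1386\\179&1143&1100&156\end{pmatrix},\quad
\frac{A}{10^9}\approx\begin{pmatrix}2.074&1.942&-2.005&-2.471\\2.265&2.295&-2.370&-2.700\\-2.541&-2.394&2.498&2.846\\-3.634&-3.666&3.557&4.376\end{pmatrix}.
\]
For setting 0 at station 2, the average $E_2$ changes by $0.182$ with the remote setting. This is 7.9 standard deviations, and twice the threshold of Ref.~\citen{DJM}.

In contrast, the cofactors have the signs required by Result 1, and
\[
Z=\frac{-2.453\times10^{11}}{3.20\times10^{11}}=-0.77.
\]
Equation~(\ref{cof}), applied to $C$, gives the correlations $-0.684$, $-0.626$, $0.721$ and $-0.706$, so the Bell function is $|S|=2.74$. All calibrated single-particle averages are below $0.03$ in magnitude, although this was not imposed.

An explicit quantum model confirms the agreement. Mix the singlet with $3\%$ white noise, so that $P=[1-0.97\,xy\cos2(a-b)]/4$. For settings $0,1$ take $a=46.6^\circ,0^\circ$ and $b=69^\circ,21.5^\circ$. With $N\alpha/4=(1100,1030,943,629)$ and $\beta=(1,1.06,1.02,0.87)$,
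\[
\mu\approx\begin{pmatrix}343&1969&425&1551\\1739&340&1703&340\\1623&279&280&1402\\176&1147&1097&159\end{pmatrix}.
\]
Pearson's statistic is $6.9$. Seven scale factors and four correlations were adjusted, which leaves five degrees of freedom, so the fit is acceptable.

The model makes $(1,-)$ the weakest channel at both stations. Events that were not used in the fit support this. Of the 2251 coincidences that Bigelow lists just below the window, 1742 involve that channel at station 1. Of the 1223 just above it, 902 involve that channel at station 2.

\subsection{The example of De Raedt, Jin and Michielsen}

The argument against detector efficiencies in Ref.~\citen{DJM} uses the averages of the run {\bf newlongtime2}. The first two rows of Table 1 of that paper, inserted in its Eq.~(6), return measured correlations close to $-0.69$, $0.45$, $-0.50$ and $-0.71$. All single-particle averages are below $0.1$ in magnitude. (The denominator printed there has $r_1$ and $r_2$ interchanged; these statements hold with either form.)

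For $m=0.1$, condition~(\ref{suff}) requires only $|E|>0.21$. Hence exactly one set of efficiency ratios removes the dependence on the remote setting from these averages. Whether the run satisfies $\det\mu=0$ depends on its count rates, which are not printed.

\section{EPRB laboratory experiment II}

Table 2 of Ref.~\citen{DJM} gives counts of Ag\"uero {\sl et al.} for four polarizer angles at station 1 and nine at station 2. The angles $(0^\circ,90^\circ;45^\circ,135^\circ)$ are the four channels of station 1. We test $H_1$ with $L=9$, so each angle at station 1 has its own efficiency and station 2 is unrestricted. Table~\ref{tab} lists the combinations that we need.

\begin{table}[ht]
\caption{Combinations of the counts $C_a$ at fixed $b$: the total $T$, $R=C_0+C_{90}-C_{45}-C_{135}$, $U=C_0-C_{90}$ and $V=C_{45}-C_{135}$. Angles are in degrees.}
\label{tab}
\[
\begin{array}{c|rrrrrrrrr}
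b&0&22.5&45&67.5&90&112.5&135&157.5&180\\\hline
T&10441&10915&9539&9074&8734&8845&8987&10401&10643\\
R&-113&439&-361&-16&172&-51&-95&-209&31\\
U&4972&4081&415&-2977&-4307&-2785&250&3810&5175\\
V&109&3550&4688&3049&197&-3226&-4285&-3295&46
\end{array}
\]
\end{table}

Up to scale, every $u\in\mathcal U$ has the form
\[
u=(1+\xi_0+\xi_1,\;1+\xi_0-\xi_1,\;-1+\xi_0+\xi_2,\;-1+\xi_0-\xi_2).
\]
Replacing the denominators of $X^2$ by $T$ gives
\[
Q=\sum_b\frac{(R+\xi_0T+\xi_1U+\xi_2V)^2}{T}\approx41.545-2\,(203,\,33.0,\,-92.9)\cdot\xi+\xi^TG\xi,
\]
\[
G=\begin{pmatrix}87579&8634&833\\8634&11808&198\\833&198&8752\end{pmatrix}.
\]
The minimum is $40.027$, at $\xi^*=(0.00229,0.00130,-0.01087)$. The leading minors of $G-8500I$ are positive. With $h=|\xi-\xi^*|$, we thus have $Q\ge40.02+8500h^2$.

The true denominators are $T+2(\xi_0R+\xi_1U-\xi_2V)+\sum_k(|u_k|-1)^2C_k$. Every column satisfies $|R|\le0.0403\,T$ and $U^2+V^2\le T^2/4$. With $r=(\xi_1^2+\xi_2^2)^{1/2}$, each denominator divided by $T$ is therefore at most
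\[
1+0.081|\xi_0|+r+(|\xi_0|+r)^2\le1.0114+1.12h+2h^2.
\]
Since $0.069-44.3h+8421h^2$ has no real root, we obtain a bound valid for all efficiencies:
\begin{equation}
X^2\ge\min_{h\ge0}\frac{40.02+8500h^2}{1.0114+1.12h+2h^2}>39.5.
\end{equation}
For six degrees of freedom this gives $p<5.72\times10^{-7}$. Data that passed the test of Ref.~\citen{DJM} thus just reach five standard deviations against a hypothesis with arbitrary efficiencies.

This significance uses the large-sample approximation; the deviation is too small for Result 4 to be informative. Moreover, each count comes from a separate run, and $H_1$ assumes that the runs had the same pair number, state and efficiencies. Variations of about $4\%$ in the pair number between runs would remove the conflict.

\section{EPRB laboratory experiment III}

Reference~\citen{DJM} prints no counts for its third experiment. We consider instead the run QRN1 of experiment 4 of the BIG Bell Test~\cite{BBT}, in which quantum random numbers determined the settings. So{\l}tan {\sl et al.}~\cite{SOLT} found apparent signalling and non-factorizing block totals in this run. They report that the experimenters attribute the signalling to unequal detector efficiencies. In our arrangement, the counts are
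\[
C=\begin{pmatrix}6260&26698&34992&5743\\26678&4827&5696&28284\\38340&7610&33318&6494\\6774&30524&6505&25722\end{pmatrix}.
\]
With $w=(-0.070,-0.078,0.070,0.078)$, Eq.~(\ref{hand}) gives $B=(176.4,181.7,220.3,189.9)$. For the transposed matrix, $w=(-0.072,-0.080,0.064,0.072)$ gives $B=(157.2,196.9,181.5,224.5)$. All row and column totals are below 86000, so $\sum_l\ln(T_l+1)<45.5$ in both cases. Hence
\begin{equation}
p^*<10^{-56}\quad\mbox{for }H_1,\qquad p^*<10^{-48}\quad\mbox{for }H_2.
\end{equation}
These bounds involve no large-sample approximation and allow arbitrary drift and memory of the source. No fixed efficiencies reconcile this run with independently chosen settings.

The averages, on the other hand, satisfy Result 3(ii) with $m=0.11$. An efficiency correction can therefore make them exactly non-signalling, but only together with pair numbers $N(a,b)$ that do not factorize. Correlated settings would have this effect.

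\section{Removing the time-coincidence window}

If detection delays depend on the channel at both stations, a narrow window need not respect Eq.~(\ref{H}). The determinant condition extends to this case, which includes Bigelow's delay model~\cite{BIGE}.

Let station 1 register channel $k$ at time $t$ after emission with an unknown integrable density $g_k(t)$, which replaces $\alpha_k$. Let station 2 be described by arbitrary operator densities $F_l(t)$. For genuine pairs, the expected histogram of $\tau=t_2-t_1$ is
\[
\mu_{kl}(\tau)=\int g_k(t)\,J_{kl}(t+\tau)\,dt,\qquad J_{kl}(t)=\Tr\,\rho\,(M_{x|a}\otimes F_l(t)).
\]
Write $\widetilde\mu_{kl}(\omega)=\int\mu_{kl}(\tau)e^{i\omega\tau}d\tau$, and let $\widetilde A_{kl}(\omega)$ be the cofactors of this matrix.

\boxit{{\bf Result 5.} For two settings per station, $\det\widetilde\mu(\omega)=0$ for every $\omega$, whatever the state, the efficiencies, the delays and the offset between the clocks.

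Suppose in addition that $J_{kl}(t)=P_{kl}\,g'_l(t)$ with $P$ of rank 3. Then the matrix $s_ks_l\widetilde\mu_{kl}(\omega)\widetilde A_{kl}(\omega)$ is a nonzero multiple of $P$ at every frequency where the transforms of all $g_k$ and $g'_l$ are nonzero.}

Indeed, $\widetilde\mu_{kl}(\omega)=\widetilde g_k(-\omega)\widetilde J_{kl}(\omega)$ and $s^T\widetilde J=0$, so the determinant vanishes. A clock offset multiplies all entries by the same phase. In the second case, the cofactors of $P$ are $c\,s_ks_l$ with $c\ne0$. An entry times its cofactor contains every row factor and every column factor once. Therefore
\[
s_ks_l\widetilde\mu_{kl}\widetilde A_{kl}=c\,P_{kl}\prod_{k'}\widetilde g_{k'}(-\omega)\prod_{l'}\widetilde g'_{l'}(\omega).
\]

In practice, one sums $e^{i\omega\tau}$ over all pairs of clicks with $\tau$ in an interval of length $\Theta$ that contains the whole peak. A flat background of accidental coincidences has zero mean contribution at $\omega=2\pi n/\Theta$ for integer $n\ne0$. We have not applied Result 5 to data.

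\section{Conclusion}

Unknown efficiencies that depend on both setting and outcome can be eliminated exactly from the comparison of EPRB data with quantum theory. With two settings per station and a constant pair number, one equation remains, $\det\mu=0$. Any calibration that violates a Bell inequality is unique and is given by the cofactors.

This changes the assessment of published data. The anomaly of {\bf longdist35} is reproduced by a two-qubit model, and the averages of {\bf newlongtime2} have an exact non-signalling calibration. The counts of experiments II and III are not explained by efficiencies alone. These rejections concern quantum theory together with assumptions on the source, the detectors and the settings, and they point first to those assumptions. We have not re-examined the full set of 23 runs studied in Ref.~\citen{DJM}.

To make such an analysis possible, reports of EPRB experiments should include
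\begin{enumerate}
\item the unnormalized coincidence counts for all pairs of channels;
\item the number of trials, or the time and source intensity, for each pair of settings;
\item the histogram of time-tag differences for each pair of channels.
\end{enumerate}

\end{document}
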